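# A short proof that Prune & Greedy beats one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravin, Tang and Wang proved that Prune & Greedy is 0.503-competitive for online stochastic bipartite matching with edge arrivals. Their proof determines the minimizers of a nonlinear program with exponentially many constraints and ends with a minimization by computer. We give a short proof that the same algorithm, with the same parameter, is 0.507-competitive. Counting matched vertices on both sides of the graph reduces the theorem to one elementary inequality, which we check by hand. A separate short argument improves their bound for 2-regular instances from 0.552 to 0.554.

## 1. Introduction

### Model and algorithm

Let $G=(L,R,E)$ be a bipartite multigraph, and let $E_v$ be the set of edges at a vertex $v$. Each edge $i$ is realized independently with a known probability $p_i>0$. The edges arrive in a fixed, unknown order. When an edge arrives, the algorithm learns whether it is realized and, if so, decides irrevocably whether to add it to its matching.

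Let ALG be the expected size of this matching, and let OPT be the expected size of a maximum matching of the realized graph.

The linear program of Gamlath, Kale and Svensson [2] maximizes $\sum_i x_i$ over $x\ge0$ subject to

$$
\sum_{i\in F}x_i\le 1-\prod_{i\in F}(1-p_i)\qquad\text{for every vertex }v\text{ and every }F\subseteq E_v. \tag{1}
$$

Its value is at least OPT. Indeed, choose a maximum matching in each realization and let $x_i$ be the probability that it contains $i$. The matching contains at most one edge of $F$, and none unless some edge of $F$ is realized, so (1) holds.

**Prune & Greedy** [4] has a parameter $c$. It takes an optimal solution $x$ and sets

$$y_i=\min\{p_i,\,1-e^{-cx_i}\}.$$

It keeps each realized edge $i$ independently with probability $y_i/p_i$. Call the kept edges *live*, so that edges are live independently with probabilities $y_i$. The algorithm accepts every live edge whose endpoints are both free when it arrives.

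### Previous results

Without stochastic information, no algorithm beats the ratio $1/2$ of greedy under edge arrivals [3]. In the model above, Gravin, Tang and Wang [4] proved three results:

- Prune & Greedy with $c=1.7$ is 0.503-competitive. This is their main theorem (Theorem 4.1 of the arXiv version).
- Greedy is 0.552-competitive on log-normalized 2-regular instances.
- No algorithm is better than $2/3$-competitive.

Both positive results are computer-assisted. I know of no later improvement or alternative proof. Work from November 2026 still quotes 0.503 for this model [1].

### What is new

**Theorem 1.** *Let $c=1.7$, and let $x\ge0$ be any solution of (1). For every arrival order, Prune & Greedy run with $x$ satisfies $\mathrm{ALG}\ge0.507\sum_i x_i$. In particular, with an optimal $x$ it is 0.507-competitive.*

The proof in [4] counts matched vertices in $R$ and compares the result with $x$ at each vertex of $L$. This gives a nonlinear program in all the values $x_i,p_i$ at that vertex. Solving it takes a subdivision lemma, a limit to infinitesimal edges, exchange and perturbation arguments, and a numerical minimization of a two-parameter integral.

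Our proof needs none of these steps. We count both ALG and $\sum_i x_i$ over **all** vertices. Each vertex then appears in two roles, as a vertex to be matched and as a neighbor that helps others get matched. A double count lets us combine the two roles, after which a vertex is described by just two numbers.

We keep three ingredients from the warm-up on regular graphs in [4]: logarithmic edge weights, the bound from first live edges, and Jensen's inequality over time intervals. A first-edge argument for random arrival orders also appears in [5, Appendix B.1]. Everything we use is proved below.

Section 2 is the complete proof of Theorem 1. Section 3 treats the other positive result of [4] and is not needed for Theorem 1.

**Theorem 2.** *Suppose that each edge $i$ is live independently with probability $1-e^{-w_i}$, and that $\sum_{i\in E_v}w_i=2$ at every vertex $v$. For every arrival order, greedy on the live edges satisfies $\mathrm{ALG}\ge0.554\,|L|$.*

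## 2. Proof of Theorem 1

Write $\phi(z)=1-e^{-z}$. Give edge $i$ the *weight* $w_i=-\ln(1-y_i)$, and give vertex $v$ the *degree* $W_v=\sum_{i\in E_v}w_i$. Let $x_v=\sum_{i\in E_v}x_i$. Since $w_i\le cx_i$ and $x_v\le1$, every degree lies in $[0,c]$.

### Step 1. The LP value at a vertex

Let $s$ be the total weight of the edges at $v$ with $y_i=p_i$. By (1), these edges contribute at most $\phi(s)$ to $x_v$. Every other edge has $x_i=w_i/c$. Hence

$$x_v\le\phi(s)+(W_v-s)/c.$$

The right side increases in $s$ up to $s=\ln c$ and decreases afterwards. Using $s\le W_v$ and $x_v\le 1$, we get

$$
x_v\le X(W_v),\qquad
X(W):=\begin{cases}
\phi(W), & 0\le W\le\ln c,\\
1-(1+\ln c-W)/c, & \ln c\le W\le1+\ln c,\\
1, & 1+\ln c\le W\le c.
\end{cases} \tag{2}
$$

### Step 2. First live edges

For each vertex $u$, lay out its edges in arrival order as consecutive intervals of lengths $w_i$, filling $[0,W_u]$. Let $J_{uv}\subseteq[0,W_u]$ be the union of the intervals of the edges joining $u$ to $v$.

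An edge with interval $[a,b]$ is the first live edge at $u$ with probability $e^{-a}-e^{-b}$. Say that $u$ *picks* $v$ if the first live edge at $u$ goes to $v$. Then

$$\Pr[u\text{ picks }v]=\int_{J_{uv}}e^{-t}\,dt.$$

For fixed $v$, the sets $J_{uv}$ have total length $W_v$. Let $q_v$ be the average of $e^{-t}$ over them:

$$q_v=\frac1{W_v}\sum_u\int_{J_{uv}}e^{-t}\,dt\ \in[e^{-c},1].$$

If $W_v=0$, put $q_v=1$.

If $u$ picks $v$, then $u$ is free when that edge arrives, so $v$ ends up matched. Distinct neighbors of $v$ share no edge, so their picks are independent. Therefore the probability $\mu_v$ that $v$ is matched satisfies

$$
\mu_v\ \ge\ 1-\prod_u\bigl(1-\Pr[u\text{ picks }v]\bigr)\ \ge\ \phi(W_vq_v). \tag{3}
$$

### Step 3. A double count

Put $d=1.6$ and define

$$\psi(q)=\frac{\phi(dq)}{d},\qquad I(W)=\int_0^W\psi(e^{-t})\,dt.$$

The number $d$ is a reference degree, chosen inside the range $[1+\ln c,\,c]\approx[1.53,\,1.7]$ on which $X=1$.

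Sum $\int_{J_{uv}}\psi(e^{-t})\,dt$ over all ordered pairs of vertices. For fixed $u$, the sets $J_{uv}$ partition $[0,W_u]$. For fixed $v$, Jensen's inequality applies because $\psi$ is concave. Thus

$$
\sum_u I(W_u)\ =\ \sum_{u,v}\int_{J_{uv}}\psi(e^{-t})\,dt\ \le\ \sum_vW_v\,\psi(q_v). \tag{4}
$$

The first and last sums both run over $L\cup R$, so we can combine them vertex by vertex. All that remains is the following inequality.

**Lemma.** *For $0\le W\le c$ and $e^{-c}\le q\le1$,*

$$\phi(Wq)-W\psi(q)+I(W)\ \ge\ 0.507\,X(W).$$

Applying (3), (4), the lemma and (2), in that order, proves Theorem 1:

$$
\begin{aligned}
2\,\mathrm{ALG}=\sum_v\mu_v
&\ge\sum_v\phi(W_vq_v)\\
&\ge\sum_v\bigl[\phi(W_vq_v)-W_v\psi(q_v)+I(W_v)\bigr]\\
&\ge0.507\sum_vX(W_v)\ \ge\ 0.507\sum_vx_v\ =\ 2\cdot0.507\sum_ix_i .
\end{aligned}
$$

### Step 4. Proof of the lemma

We use four numerical facts, verified below:

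$$
0.498<\psi(1)<0.4989,\qquad \phi(c)>0.8173,\qquad I(1+\ln c)>0.509,\qquad I(c)>0.538. \tag{5}
$$

Fix $q$. The left side of the lemma is concave in $W$, because $\phi$ is concave and $I'(W)=\psi(e^{-W})$ is decreasing. The function $X$ is affine on $[\ln c,1+\ln c]$ and on $[1+\ln c,c]$. So it suffices to check $W\le\ln c$, $W=1+\ln c$ and $W=c$.

Write the left side as $\Delta+I(W)$, where

$$\Delta=\phi(Wq)-W\psi(q)=W\int_0^q\bigl(e^{-Ws}-e^{-ds}\bigr)\,ds .$$

*Case $W=1+\ln c$.* Here $W<d$, so $\Delta\ge0$. Also $I(W)>0.509$.

*Case $W=c$.* Here $W>d$, so $\Delta$ is smallest at $q=1$. Hence

$$\Delta\ge\phi(c)-c\,\psi(1)>0.8173-1.7\cdot0.4989>-0.031,$$

and $\Delta+I(c)>0.507$.

*Case $W\le\ln c$.* Concavity gives $\psi(z)\ge z\psi(1)$ on $[0,1]$, so $I(W)\ge0.498\,\phi(W)$. Since $d-W\ge1$, the integrand of $\Delta$ is nonnegative, and for $s\le1/6$ it satisfies

$$e^{-ds}\bigl(e^{(d-W)s}-1\bigr)\ \ge\ (1-d/6)\,s\ \ge\ 0.7s .$$

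As $q\ge e^{-c}>1/6$, we get $\Delta\ge0.7\,W/72\ge0.009\,\phi(W)$. The total is at least $0.507\,\phi(W)=0.507\,X(W)$.

**Verification of (5).** The first two facts follow from $e^{-1.6}=0.201896\ldots$ and $e^{-1.7}=0.182683\ldots$. For the other two, substitute $r=de^{-t}$ to get

$$
I(W)=\frac{\operatorname{Ein}(d)-\operatorname{Ein}(de^{-W})}{d},\qquad
\operatorname{Ein}(z):=\int_0^z\frac{\phi(r)}r\,dr=\sum_{k\ge1}\frac{(-1)^{k-1}z^k}{k\cdot k!}.
$$

For $0<z\le2$ the series alternates with decreasing terms. Its first eight terms, each rounded down, give

$$\operatorname{Ein}(1.6)>1.6-0.64+0.22755-0.06827+0.01747-0.00389+0.00076-0.00014>1.1334 .$$

Its first three terms, $z-z^2/4+z^3/18$, give the upper bounds in this table.

| $W$ | $de^{-W}$ | $\operatorname{Ein}(de^{-W})$ | $I(W)$ |
|---|---|---|---|
| $1+\ln c$ | $<0.3463$ | $<0.3187$ | $>0.8147/1.6>0.509$ |
| $c$ | $<0.2923$ | $<0.2724$ | $>0.8610/1.6>0.538$ |

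This proves the lemma and Theorem 1. ∎

**Remark.** Bipartiteness was used only for the independence in (3). So Theorem 1 also holds for triangle-free multigraphs, as [4] notes for its own bound.

## 3. Proof of Theorem 2

We follow the plan of [4, Section 5], which gains from neighbors that are still free after their first live edge. That proof reorders and subdivides parallel edges, solves a differential inequality, and checks two inequalities by computer. Here a cancellation between two estimates replaces those steps.

Keep the notation $\phi$, $J_{uv}$ and $\mu_v$, now with all degrees equal to 2. Fix $v\in R$.

**Deleting $v$.** Compare the run of greedy on $G$ with a second run on $G-v$, using the same live edges. Regard $v$ as matched from the start in the second run. At all times:

- a vertex of $L$ that is free in the first run is free in the second;
- a vertex of $R$ that is free in the second run is free in the first.

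This follows by induction on arrivals. Only an edge $ab$, with $a\in L$ and $b\in R$, that is accepted in exactly one run needs checking. If only the first run accepts it, then $a$ was free in both runs, so $b$ was already matched in the second. If only the second accepts it, then $b$ was free in both runs, so $a$ was already matched in the first. In either case both statements survive.

**Splitting $\mu_v$.** For an edge $i$ joining $u$ to $v$, define two indicators:

- $Z_i=1$ if $u$ is free in the second run when $i$ arrives;
- $Y_i=1$ if $u$ has no live edge in $G-v$ before $i$.

Both depend only on edges outside $E_v$, and $Y_i\le Z_i$. Put $S=\sum_{i\in E_v}w_iZ_i$ and $T=\sum_{i\in E_v}w_iY_i$, so that $0\le T\le S\le2$.

The two runs accept the same edges until the first run matches $v$. Hence $v$ gets matched exactly when some live edge $i\in E_v$ has $Z_i=1$, and so $\mu_v=\mathbb E\,\phi(S)$. Since $\phi'\ge e^{-2}>0.1$ on $[0,2]$,

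$$\mu_v\ \ge\ \mathbb E\,\phi(T)+0.1\,\mathbb E[S-T]. \tag{6}$$

We bound both terms using

$$D_u(t)=\int_{J_{uv}\cap[0,t]}e^{-s}\,ds\ \le\ 1-e^{-t}.$$

**The first term.** Some neighbor picks $v$ exactly when some live edge $i\in E_v$ has $Y_i=1$. By independence of the picks,

$$
\mathbb E\,\phi(T)=1-\prod_u\bigl(1-D_u(2)\bigr)
=\phi\Bigl(\sum_u\int_{J_{uv}}\frac{e^{-t}}{1-D_u(t)}\,dt\Bigr)
\ge\sum_u\int_{J_{uv}}\tfrac12\,\phi\Bigl(\frac{2e^{-t}}{1-D_u(t)}\Bigr)dt .
$$

The last step is Jensen's inequality, as the sets $J_{uv}$ have total length 2.

For $0\le D\le1-e^{-t}$, put $r=e^{-t}/(1-D)\in[e^{-2},1]$. The derivative of $\frac12\phi(2r)$ with respect to $D$ is $re^{-2r}/(1-D)$. This exceeds $0.1$, because $re^{-2r}$ is log-concave and its values at $r=e^{-2}$ and $r=1$ are $0.103\ldots$ and $0.135\ldots$. Therefore

$$\mathbb E\,\phi(T)\ \ge\ \sum_u\int_{J_{uv}}\Bigl[\tfrac12\phi(2e^{-t})+0.1\,D_u(t)\Bigr]dt. \tag{7}$$

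**The second term.** Let $t\in J_{uv}$ lie in the interval of edge $i$, and let $j$ be the length of $J_{uv}\cap[0,t]$. Then $\mathbb E Y_i=e^{-(t-j)}$. Since $e^{-s}$ is decreasing,

$$D_u(t)\ge\int_{t-j}^te^{-s}\,ds=\mathbb E Y_i-e^{-t}.$$

Also $\mathbb E Z_i\ge\mathbb E Y_i\ge e^{-t}$, and the comparison of the two runs gives $\mathbb E Z_i\ge1-\mu_u$. Writing $z^+=\max\{z,0\}$, we obtain

$$\mathbb E[S-T]\ \ge\ \sum_u\int_{J_{uv}}\Bigl[(1-\mu_u-e^{-t})^+-D_u(t)\Bigr]dt. \tag{8}$$

**Summing.** Substitute (7) and (8) into (6). The terms $D_u(t)$ cancel. Sum over $v\in R$, using $z^+\ge0$ for $t<0.8$ and $z^+\ge z$ for $t\ge0.8$:

$$
\mathrm{ALG}\ \ge\ \sum_{u\in L}\Bigl[\tfrac12\int_0^2\phi(2e^{-t})\,dt+0.1\int_{0.8}^2(1-\mu_u-e^{-t})\,dt\Bigr].
$$

The same eight-term and three-term bounds as before give

$$\tfrac12\int_0^2\phi(2e^{-t})\,dt=\frac{\operatorname{Ein}(2)-\operatorname{Ein}(2e^{-2})}2>\frac{1.3191-0.2535}2=0.5328 .$$

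Finally, $e^{-0.8}-e^{-2}<0.314$ and $\sum_{u\in L}\mu_u=\mathrm{ALG}$. Hence

$$\mathrm{ALG}\ \ge\ 0.5328\,|L|+0.12\,(|L|-\mathrm{ALG})-0.0314\,|L|,$$

so $\mathrm{ALG}\ge(0.6214/1.12)\,|L|\ge0.554\,|L|$. ∎
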